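\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,\mathrm{d}m}

\begin{document}

\title{\Large A short proof of the dichotomies of $p$-walk dimensions\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang recently proved two dichotomies for the $p$-walk dimensions $\beta_p$ of a family of $p$-energies satisfying the Poincar\'e inequality and the capacity upper bound. On a volume doubling space, $\frac{\beta_p}{p}$ is either identically $1$ or strictly decreasing. On a $d_h$-Ahlfors regular space, $\frac{\beta_p-d_h}{p-1}$ is either identically $1$ or strictly increasing. We give a short self-contained proof of both, by comparing the mean oscillations of a function and the hitting probabilities of a random continuum at two scales. Neither harmonic functions nor the Keith--Zhong theorem are used, and the exponents need not fill an interval.
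\end{abstract}

\section{Introduction}

A $p$-energy on a metric measure space is a substitute for $\int|\nabla f|^p$ that does not presuppose a gradient. Such energies have been built on the Sierpi\'nski gasket \cite{HPS04}, the Vicsek set \cite{BC23} and Sierpi\'nski carpets \cite{MS25,Mur26}, among other fractals. Their scaling is governed by the $p$-walk dimension $\beta_p$, the power of the radius in the Poincar\'e inequality and in the capacity upper bound. It equals $p$ on $\mathbb{R}^n$ and $d_h+p-1$ on the Vicsek set, where $d_h$ is the Hausdorff dimension. For Ahlfors regular spaces with the chain condition these are the extreme values \cite{Bau24,Shi24,Yan25a}, that is,
$$\alpha_p:=\frac{\beta_p}{p}\ge1,\qquad \gamma_p:=\frac{\beta_p-d_h}{p-1}\le1.$$

Results of Baudoin \cite{Bau24} and Shimizu \cite{Shi24} imply that $\alpha_p$ is non-increasing in $p$. Yang \cite{Yan25e} showed that, on an interval of exponents, $\alpha_p=1$ holds everywhere or nowhere. In \cite{Yan26}, Yang proved the same for $\gamma_p=1$, and showed that each of the two functions is strictly monotone unless it is identically $1$.

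The known proof consists of four different arguments. That $\alpha_p=1$ propagates is derived from a study of the intrinsic metric and the Keith--Zhong theorem \cite{KZ08}. The strict monotonicity of $\alpha_p$ is derived from the singularity of energy measures \cite{Yan25c}. Both steps use the cutoff Sobolev inequality, which is supplied by the solution of the resistance conjecture \cite{Eri26}. That $\gamma_p=1$ propagates is proved with resistance metrics and the elliptic Harnack inequality. The strict monotonicity of $\gamma_p$ is proved with Hausdorff measure estimates for capacitary potentials, Assouad's embedding theorem, and a flow built from energy measures.

We prove all four statements by one scheme, which needs none of these tools. We consider two families of numbers indexed by balls: the mean oscillations $\omega(x,r)$ of a function, and the probabilities $h(x,r)$ that a random continuum meets $B(x,r)$. For every exponent, each family satisfies an inequality that bounds its value on a ball by its values on nearby smaller balls. Given $p<q$, we use the $q$-energy to choose a function and a random continuum whose families are dominated by finite measures. Two elementary lemmas show that such a family is negligible at small scales as soon as its two-scale inequality gains a power of the ratio of the scales. Each lemma is applied once to each family:
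\begin{center}
\begin{tabular}{l|cc}
 & strict monotonicity & propagation of the value $1$\\ \hline
$\alpha_p$ (Lemma \ref{lem_A}) & oscillations & hitting probabilities\\
$\gamma_p$ (Lemma \ref{lem_B}) & hitting probabilities & oscillations
\end{tabular}
\end{center}

The dichotomies are Yang's, and several ingredients below also come from earlier work. Lemmas \ref{lem_cut} and \ref{lem_osc} are versions of standard partition of unity estimates; see \cite{Mur20,Shi24,Yan25a}. Proposition \ref{prop_dual} rests on the duality between modulus and probability measures on curves \cite{ADS15,AP16}, applied to the combinatorial modulus \cite{BK13}. Limits of discrete dual objects were used in \cite{DEKS21,FO19} to obtain curves from a Poincar\'e inequality, and an estimate for flows similar to \eqref{eq_Hp} appears in \cite[Lemma 2.9]{Mur26}. Chaining near a density point, which underlies Lemma \ref{lem_A}, is the idea of Kajino and Murugan's singularity theorem \cite{KM20}; see also \cite[Section 5]{AE26}. For a single exponent, Chen \cite{Che26} related the equality $\beta_p=p$ to curve families of positive modulus. Finally, we keep one idea from \cite[Section 7]{Yan26}: if $\gamma_p=\gamma_q<1$, then a flow has to concentrate on a set too small to carry it.

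\section{Statement of main results}

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constant $C$ may depend on the space, on the exponents and energies under discussion, and on objects that have been fixed. It never depends on the centers or radii of the balls involved, nor on the ratio of two radii. We put $p'=\frac{p}{p-1}$.

Let $(X,d)$ be an unbounded metric space whose balls are relatively compact, and let $m$ be a Radon measure with full support. Balls are open, $V(x,r)=m(B(x,r))$, $\lambda B(x,r)=B(x,\lambda r)$, and $u_B=\fint_Bu\dm$ is the mean of $u$ over $B$. As in \cite{Yan26}, the \emph{chain condition} is a standing assumption: there is $C$ such that, for every $n\ge1$, any $x,y\in X$ can be joined by a chain of $n$ steps, each of length at most $Cd(x,y)/n$. The two volume conditions we use are, for all $x\in X$ and $r>0$,
$$\text{VD}:\quad V(x,2r)\lesssim V(x,r),\qquad\qquad \text{V}(d_h):\quad V(x,r)\asymp r^{d_h}.$$
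The second implies the first.

For $p\in(1,+\infty)$, a \emph{$p$-energy} consists of a linear subspace $\F\subseteq L^p(X;m)$, a functional $\E:\F\to[0,+\infty)$, and Borel measures $\Gamma(f)$, $f\in\F$, with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\E^{1/p}$ is a seminorm, and $\F$ is a reflexive Banach space under $(\E(\cdot)+\lVert\cdot\rVert_{L^p}^p)^{1/p}$.
\item\label{E2} If $f\in\F$ and $\varphi$ is $1$-Lipschitz with $\varphi(0)=0$, then $\varphi(f)\in\F$ and $\E(\varphi(f))\le\E(f)$.
\item\label{E3} $\F\cap C_c(X)$ is dense in $\F$ and uniformly dense in $C_c(X)$.
\item\label{E4} If $f,g\in\F$ are bounded, then $fg\in\F$ and $\E(fg)^{1/p}\le\lVert f\rVert_\infty\E(g)^{1/p}+\lVert g\rVert_\infty\E(f)^{1/p}$.
\item\label{E5} $\Gamma(f)(X)=\E(f)$. If $f,g\in\F\cap C_c(X)$ differ by a constant on a ball $B$, then $\Gamma(f)(B)=\Gamma(g)(B)$.
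\end{enumerate}
Let $\beta_p>0$ and put
$$c_p(x,r):=\frac{V(x,r)}{r^{\beta_p}}.$$
The \emph{Poincar\'e inequality} $\text{PI}(\beta_p)$ asks for a constant $A_{PI}\ge1$ such that
$$\int_B|f-f_B|^p\dm\lesssim r^{\beta_p}\,\Gamma(f)(A_{PI}B)\qquad\text{for all }B=B(x,r)\text{ and }f\in\F.$$
The \emph{capacity upper bound} $\text{cap}(\beta_p)_\le$ asks for a constant $A_{cap}>1$ such that every ball $B=B(x,r)$ admits $\phi\in\F$ with $\phi=1$ on $B$, $\phi=0$ outside $A_{cap}B$, and $\E(\phi)\lesssim c_p(x,r)$. A superscript $(p)$ records the exponent when necessary.

Our first theorem contains \cite[Theorem 2.1]{Yan26}.

\begin{theorem}\label{thm_1}
Assume \textup{VD}. Let $I\subseteq(1,+\infty)$ be a non-empty set, and suppose that for each $p\in I$ some $p$-energy satisfies $\textup{PI}(\beta_p)$ and $\textup{cap}(\beta_p)_\le$. Then $\alpha_p=\frac{\beta_p}{p}\ge1$ on $I$, and for $p<q$ in $I$:
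\begin{enumerate}[label=\textup{(\arabic*)}]
\item if $\alpha_q>1$, then $\alpha_p>\alpha_q$;
\item if $\alpha_q=1$, then $\alpha_p=1$.
\end{enumerate}
Hence either $\beta_p=p$ for all $p\in I$, or $p\mapsto\frac{\beta_p}{p}$ is greater than $1$ and strictly decreasing on $I$.
\end{theorem}

The second contains \cite[Theorem 2.5]{Yan26}.

\begin{theorem}\label{thm_2}
In the setting of Theorem \ref{thm_1}, assume $\textup{V}(d_h)$. Then $\gamma_p=\frac{\beta_p-d_h}{p-1}\le1$ on $I$, and for $p<q$ in $I$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item if $\gamma_q<1$, then $\gamma_p<\gamma_q$;
\item if $\gamma_q=1$, then $\gamma_p=1$.
\end{enumerate}
Hence either $\beta_p=d_h+p-1$ for all $p\in I$, or $p\mapsto\gamma_p$ is less than $1$ and strictly increasing on $I$. In particular, $p\mapsto\gamma_p$ is always non-decreasing.
\end{theorem}

In both theorems, (1) and (2) show that the value $1$ is taken at $p$ if and only if it is taken at $q$, so the last assertions follow at once.

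\begin{remark}
In \cite{Yan26}, $I$ is an open interval and more is required of a $p$-energy. Properties \ref{E1}--\ref{E5} are all listed there, except for reflexivity. Reflexivity follows from the $p$-Clarkson inequality assumed there, which makes $\F$ uniformly convex.
\end{remark}

Section \ref{sec_pre} establishes the two-scale inequalities and constructs the random continuum. Theorems \ref{thm_1} and \ref{thm_2} are proved in Sections \ref{sec_1} and \ref{sec_2}.

\section{Preliminaries}\label{sec_pre}

We work under the hypotheses of Theorem \ref{thm_1}. A metric with relatively compact balls that satisfies the chain condition is bi-Lipschitz equivalent to a geodesic metric \cite[Proposition A.1]{KM20}. Such a change of metric affects only the constants in our hypotheses, so we assume that $d$ is geodesic. Fix $o\in X$ and put $r_0=\frac1{20}$. Each argument involves at most two exponents. We let $A=4A_{PI}+11$, where $A_{PI}$ is the larger of their dilation constants.

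For each $\eps>0$, fix a maximal $\eps$-separated set $N_\eps\subseteq X$. The balls $B(v,\eps)$, $v\in N_\eps$, cover $X$. For $S\subseteq X$, let
$$N_\eps(S):=\{v\in N_\eps:B(v,\eps)\cap S\ne\emptyset\}.$$
By VD, a ball of radius $L\eps$ contains at most $C(L)$ points of $N_\eps$. We use three consequences freely: for fixed $L$, the balls $B(v,L\eps)$ have bounded overlap; $\sum_{v\in N_\eps\cap B(x,Ar)}V(v,\eps)\lesssim V(x,r)$ for $\eps\le r$; and $\#N_\eps(\sigma)\lesssim1+L/\eps$ for a geodesic segment $\sigma$ of length $L$.

We begin with continuous cutoff functions.

\begin{lemma}\label{lem_cut}
Let $p\in I$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every ball $B=B(x,r)$ has a \emph{$p$-cutoff}, that is, a function $\phi\in\F\cap C_c(X)$ with $1_B\le\phi\le1_{2B}$ and $\E(\phi)\lesssim c_p(x,r)$.
\item For every $\eps>0$, there are $\psi_v\in\F\cap C_c(X)$, $v\in N_\eps$, with $0\le\psi_v\le1_{B(v,2\eps)}$, $\sum_v\psi_v=1$ and $\E(\psi_v)\lesssim c_p(v,\eps)$.
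\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $\frac43B$ by boundedly many balls of radius $r/(3A_{cap})$ centered in $\frac43B$. Add the absolute values of the functions that $\text{cap}(\beta_p)_\le$ provides for them, and truncate at $1$. This gives $\phi_0\in\F$ with $1_{\frac43B}\le\phi_0\le1_{\frac53B}$ and $\E(\phi_0)\lesssim c_p(x,r)$.

It remains to achieve continuity. By \ref{E2} and \ref{E3}, there are $\chi_1,\chi_2,f_n\in\F\cap C_c(X)$ with
$$1_B\le\chi_1\le1_{\frac43B},\qquad1_{\frac53B}\le\chi_2\le1_{2B},\qquad0\le f_n\le1,$$
such that $(f_n)$ is bounded in $\F$ and tends to $\phi_0$ in $L^p$. The continuous functions $(1-f_n)\chi_1+f_n\chi_2$ lie between $1_B$ and $1_{2B}$, are bounded in $\F$ by \ref{E4}, and tend to $\phi_0$ in $L^p$. By reflexivity and Mazur's lemma, their convex combinations approximate $\phi_0$ in $\F$.

(2) Enumerate $N_\eps=\{v_1,v_2,\ldots\}$, let $\phi_i$ be a $p$-cutoff of $B(v_i,\eps)$, and put $\psi_{v_i}=\phi_i\prod_{j<i}(1-\phi_j)$. The sum of these functions telescopes to $1$. Only the boundedly many $j$ with $d(v_i,v_j)<4\eps$ affect $\psi_{v_i}$, so the energy bound follows by expanding the product and using \ref{E4}.
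\end{proof}

The first family of numbers consists of the \emph{mean oscillations} of a function $u\in L^1_{\mathrm{loc}}(X;m)$:
$$\omega_u(x,r):=\fint_{B(x,4r)}|u-u_{B(x,4r)}|\dm.$$
By $\text{PI}(\beta_p)$ and H\"older's inequality,
\begin{equation}\label{eq_PI}
\omega_u(x,r)^pc_p(x,r)\lesssim\Gamma^{(p)}(u)(B(x,4A_{PI}r))\qquad\text{for }u\in\F^{(p)}.
\end{equation}
For $v\in N_\eps$, write $u_v=u_{B(v,\eps)}$. If $v,w\in N_\eps$ and $d(v,w)<3\eps$, then $B(w,\eps)\subseteq B(v,4\eps)$, so VD gives
\begin{equation}\label{eq_near}
|u_v-u_w|\le\fint_{B(v,\eps)}|u-u_w|\dm\lesssim\omega_u(v,\eps).
\end{equation}
If $\Theta\subseteq X$ is connected, any two points of $N_\eps(\Theta)$ are linked by a chain of distinct points of $N_\eps(\Theta)$ in which consecutive $\eps$-balls intersect. Hence
\begin{equation}\label{eq_chain}
|u_v-u_w|\lesssim\sum_{z\in N_\eps(\Theta)}\omega_u(z,\eps)\qquad\text{for }v,w\in N_\eps(\Theta).
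\end{equation}
In particular, let $\phi$ be a cutoff of $B(x,3r)$, let $\eps\le r$, and suppose that $\Theta$ meets both $B(x,r)$ and $X\setminus B(x,8r)$. Then $v\mapsto\phi_v$ takes both values $1$ and $0$ on $N_\eps(\Theta)$, so
\begin{equation}\label{eq_cross}
1\lesssim\sum_{z\in N_\eps(\Theta)}\omega_\phi(z,\eps).
\end{equation}

\begin{lemma}\label{lem_osc}
Let $p\in I$, $u\in L^1_{\mathrm{loc}}(X;m)$, $x\in X$ and $0<\eps\le r$. With constants independent of $u$,
\begin{align}
\omega_u(x,r)^pc_p(x,r)&\lesssim\sum_{v\in N_\eps\cap B(x,Ar)}\omega_u(v,\eps)^pc_p(v,\eps),\label{eq_Pp}\\
\omega_u(x,r)&\lesssim\frac r\eps\max_{v\in N_\eps\cap B(x,Ar)}\omega_u(v,\eps).\label{eq_Pinf}
\end{align}
\end{lemma}

\begin{proof}
Put $B=B(x,4r)$, $S=N_\eps\cap B(x,Ar)$ and $g=\sum_{w\in S}u_w\psi_w\in\F\cap C_c(X)$. If $v\in N_\eps(A_{PI}B)$, then $S$ contains every $w\in N_\eps$ with $d(v,w)<3\eps$, and
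$$g=u_v+\sum_{w\in N_\eps\cap B(v,3\eps)}(u_w-u_v)\psi_w\qquad\text{on }B(v,\eps).$$
So \ref{E5} and \eqref{eq_near} give
$$\Gamma(g)(B(v,\eps))\lesssim\omega_u(v,\eps)^pc_p(v,\eps),\qquad\fint_{B(v,\eps)}|u-g|\dm\lesssim\omega_u(v,\eps).$$
By the first bound and \eqref{eq_PI}, $\omega_g(x,r)^pc_p(x,r)$ is controlled by the right side of \eqref{eq_Pp}. By the second bound and H\"older's inequality,
$$\Big(\fint_B|u-g|\dm\Big)^pc_p(x,r)\lesssim r^{-\beta_p}\sum_{v\in S}\omega_u(v,\eps)^pV(v,\eps)\le\sum_{v\in S}\omega_u(v,\eps)^pc_p(v,\eps).$$
Since $\omega_u(x,r)\le\omega_g(x,r)+2\fint_B|u-g|\dm$, this proves \eqref{eq_Pp}.

Let $M$ be the maximum in \eqref{eq_Pinf}, and choose $w\in N_\eps(\{x\})$. For $v\in N_\eps(B)$, apply \eqref{eq_chain} to a geodesic from $x$ to a point of $B(v,\eps)\cap B$. Together with \eqref{eq_near}, this gives $\fint_{B(v,\eps)}|u-u_w|\dm\lesssim\frac r\eps M$. Summing over $v$ gives $\fint_B|u-u_w|\dm\lesssim\frac r\eps M$, and \eqref{eq_Pinf} follows.
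\end{proof}

We turn to the second family. Let $\mathcal C$ be the set of compact connected subsets of $\overline{B(o,2)}$ with diameter at least $1$. The non-empty compact connected subsets of a compact metric space form a compact space under the Hausdorff distance \cite[Chapter IV]{Nad92}. The diameter is continuous on that space, so $\mathcal C$ is compact. A \emph{random continuum} is a Borel probability measure $\pi$ on $\mathcal C$, and its \emph{hitting probabilities} are
$$h_\pi(x,r):=\pi\big(\{\Theta\in\mathcal C:\Theta\cap B(x,r)\ne\emptyset\}\big).$$
The event in this definition is open in $\mathcal C$. Note that $h_\pi(x,r)=0$ if $x\notin B(o,3)$ and $r\le r_0$.

\begin{lemma}\label{lem_hit}
Let $p\in I$, $x\in X$ and $0<\eps\le r\le r_0$, and let $\pi$ be a random continuum. With constants independent of $\pi$,
\begin{align}
h_\pi(x,r)^{p'}c_p(x,r)^{1-p'}&\lesssim\sum_{v\in N_\eps\cap B(x,10r)}h_\pi(v,\eps)^{p'}c_p(v,\eps)^{1-p'},\label{eq_Hp}\\
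h_\pi(x,r)&\lesssim\frac\eps r\sum_{v\in N_\eps\cap B(x,10r)}h_\pi(v,\eps).\label{eq_H1}
\end{align}
\end{lemma}

\begin{proof}
Since $16r<1$, every $\Theta\in\mathcal C$ that meets $B(x,r)$ also meets $X\setminus B(x,8r)$. Let $\phi$ be a $p$-cutoff of $B(x,3r)$; then $\omega_\phi(v,\eps)=0$ for $v\notin B(x,10r)$. Integrating \eqref{eq_cross} over these $\Theta$ gives
$$h_\pi(x,r)\lesssim\sum_{v\in N_\eps\cap B(x,10r)}\omega_\phi(v,\eps)h_\pi(v,\eps).$$
By \eqref{eq_PI}, $\sum_v\omega_\phi(v,\eps)^pc_p(v,\eps)\lesssim\E(\phi)\lesssim c_p(x,r)$. Now H\"older's inequality gives \eqref{eq_Hp}.

On each such $\Theta$, the function $d(x,\cdot)$ takes every value in $[r,2r]$, while on an $\eps$-ball it varies by at most $2\eps$. So $N_\eps(\Theta)\cap B(x,3r)$ has at least $\frac r{2\eps}$ points. Integrating over $\Theta$ gives \eqref{eq_H1}.
\end{proof}

For a fixed $\pi$, some $x$ has $h_\pi(x,r_0)>0$. Lemma \ref{lem_hit} therefore gives, for $\eps\le r_0$,
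\begin{equation}\label{eq_low}
\sum_{v\in N_\eps}h_\pi(v,\eps)^{p'}c_p(v,\eps)^{1-p'}\gtrsim1,\qquad\eps\sum_{v\in N_\eps}h_\pi(v,\eps)\gtrsim1.
\end{equation}
The next result is the counterpart of \eqref{eq_PI} for hitting probabilities.

\begin{proposition}\label{prop_dual}
For each $p\in I$, there are a random continuum $\pi$ and a finite Borel measure $\nu$ on $X$ such that
$$h_\pi(x,r)^{p'}c_p(x,r)^{1-p'}\lesssim\nu(B(x,Ar))\qquad\text{for all }x\in X,\ 0<r\le r_0.$$
\end{proposition}

\begin{proof}
Fix $\eps\le r_0$. As $\pi$ varies, the vector $(h_\pi(v,\eps))_{v\in N_\eps}$ ranges over the convex hull of the finitely many vectors $1_{N_\eps(\Theta)}$, $\Theta\in\mathcal C$. So some $\pi_\eps$ minimizes the first sum in \eqref{eq_low}. Let $J>0$ be the minimum. We claim that $J\lesssim1$, uniformly in $\eps$. Put
$$\rho(v):=\Big(\frac{h_{\pi_\eps}(v,\eps)}{c_p(v,\eps)}\Big)^{p'-1},\qquad\ell(\Theta):=\sum_{v\in N_\eps(\Theta)}\rho(v)\quad\text{for }\Theta\subseteq X.$$
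Then $\sum_v\rho(v)h_{\pi_\eps}(v,\eps)=\sum_v\rho(v)^pc_p(v,\eps)=J$. Along $(1-t)\pi_\eps+t\delta_\Theta$, the minimized sum has derivative $p'(\ell(\Theta)-J)$ at $t=0$. Hence $\ell(\Theta)\ge J$ for every $\Theta\in\mathcal C$.

Define $f:N_\eps\to[0,J]$ by $f(v)=0$ for $v\in B(o,1)$, and otherwise by
$$f(v):=J\wedge\inf\{\ell(\Theta):\Theta\text{ is the image of a curve from }B(o,1)\text{ to }v\}.$$
A curve from $B(o,1)$ to a point outside $B(o,2)$ contains a member of $\mathcal C$, so $f=J$ outside $B(o,2)$. Appending a geodesic to a curve shows that
$$|f(v)-f(w)|\le\sum_{z\in N_\eps\cap B(v,6\eps)}\rho(z)\qquad\text{if }d(v,w)<5\eps.$$
Let $u=\max_{v\in N_\eps}f(v)1_{B(v,\eps)}$. The last display gives $\omega_u(v,\eps)\le2\sum_{z\in N_\eps\cap B(v,6\eps)}\rho(z)$. Moreover, $u=0$ on $B(o,\frac12)$ and $u=J$ outside $B(o,3)$, so $\omega_u(o,1)\gtrsim J$. By \eqref{eq_Pp},
$$J^p\lesssim\sum_{v\in N_\eps}\omega_u(v,\eps)^pc_p(v,\eps)\lesssim\sum_{z\in N_\eps}\rho(z)^pc_p(z,\eps)=J,$$
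which proves the claim.

The measures $\nu_\eps:=\sum_{v\in N_\eps}h_{\pi_\eps}(v,\eps)^{p'}c_p(v,\eps)^{1-p'}\delta_v$ thus have bounded mass, and they are carried by the compact set $\overline{B(o,3)}$. Along a sequence $\eps\downarrow0$, we have weak limits $\pi_\eps\to\pi$ and $\nu_\eps\to\nu$. By the portmanteau theorem and \eqref{eq_Hp},
\begin{align*}
h_\pi(x,r)^{p'}c_p(x,r)^{1-p'}&\le\liminf_\eps h_{\pi_\eps}(x,r)^{p'}c_p(x,r)^{1-p'}\\
&\lesssim\limsup_\eps\nu_\eps(B(x,10r))\le\nu\big(\overline{B(x,10r)}\big).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm_1}}\label{sec_1}

Both parts of the theorem follow from the next lemma.

\begin{lemma}\label{lem_A}
Let $1\le t<s$ and $\kappa>0$, and let $\mu$ be a finite Borel measure. Let $F:X\times(0,r_0]\to[0,+\infty)$ vanish for $x\notin B(o,3)$. Suppose that, for all $x\in X$ and $0<\eps\le r\le r_0$,
\begin{align}
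F(x,r)^sV(x,r)&\lesssim\mu(B(x,Ar)),\label{eq_A1}\\
F(x,r)&\lesssim\Big(\frac\eps r\Big)^\kappa\max_{w\in N_\eps\cap B(x,Ar)}F(w,\eps).\label{eq_A2}
\end{align}
Then $\sum_{v\in N_r}F(v,r)^tV(v,r)\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_1} using Lemma \ref{lem_A}]
Applying \eqref{eq_Pp} to $u=d(o,\cdot)$ with $(x,r)=(o,1)$ gives $1\lesssim\eps^{p-\beta_p}$ for $\eps\le1$. So $\alpha_p\ge1$. Now let $p<q$.

(1) Assume $\alpha_q>1$. Let $u$ be a $q$-cutoff of $B(o,1)$, and put
$$F(x,r)=\frac{\omega_u(x,r)}{r^{\alpha_q}}.$$
By \eqref{eq_PI}, \eqref{eq_A1} holds with $s=q$ and $\mu=\Gamma^{(q)}(u)$. By \eqref{eq_Pinf}, \eqref{eq_A2} holds with $\kappa=\alpha_q-1$. Since $\omega_u(o,1)>0$, \eqref{eq_Pp} gives
$$1\lesssim\sum_{v\in N_\eps}\omega_u(v,\eps)^pc_p(v,\eps)=\eps^{p(\alpha_q-\alpha_p)}\sum_{v\in N_\eps}F(v,\eps)^pV(v,\eps).$$
The last sum tends to $0$ by Lemma \ref{lem_A} with $t=p$. Hence $\alpha_p>\alpha_q$.

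(2) Assume $\alpha_q=1$, and suppose that $\alpha_p>1$. Take $\pi$ and $\nu$ from Proposition \ref{prop_dual} for the exponent $q$, and put
$$F(x,r)=\frac{r\,h_\pi(x,r)}{V(x,r)}.$$
Since $\beta_p(p'-1)=\alpha_pp'$, we have
$$h_\pi(x,r)^{p'}c_p(x,r)^{1-p'}=\big(r^{\alpha_p-1}F(x,r)\big)^{p'}V(x,r),$$
and likewise with $q$ in place of $p$. So Proposition \ref{prop_dual} is \eqref{eq_A1} with $s=q'$ and $\mu=\nu$, and \eqref{eq_Hp} implies \eqref{eq_A2} with $\kappa=\alpha_p-1$. Lemma \ref{lem_A} with $t=1$ gives $r\sum_{v\in N_r}h_\pi(v,r)\to0$. This contradicts \eqref{eq_low}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_A}]
For $\lambda\in\mathbb N$, let
$$G_\lambda:=\{y\in X:\mu(B(y,R))\le\lambda V(y,R)\text{ for all }R\le1\}.$$
Since $m$ is doubling, the weak-type maximal inequality gives $m(X\setminus G_\lambda)\lesssim\mu(X)/\lambda$, and the Lebesgue density theorem holds \cite[Chapters 1 and 2]{Hei01}. So $m$-almost every $x$ is a density point of some $G_\lambda$.

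Fix such $x$ and $\lambda$, fix $K\ge1$, and put $\eps=r/K$. Each ball $B(w,\eps)$ with $w\in B(x,(A+1)r)$ takes up a proportion of $B(x,(A+2)r)$ that is bounded below in terms of $K$. For small $r$, all these balls therefore meet $G_\lambda$. Then \eqref{eq_A1} and VD give $F(w,\eps)^s\lesssim\lambda$, with a constant independent of $K$. By \eqref{eq_A2}, $F(v,r)\lesssim\lambda^{1/s}K^{-\kappa}$ for all $v\in B(x,r)$ and all small $r$. As $K$ is arbitrary,
$$f_r:=\sum_{v\in N_r}F(v,r)1_{B(v,r)}\longrightarrow0\qquad m\text{-a.e. as }r\downarrow0.$$
These functions vanish outside $B(o,4)$, and they are bounded in $L^s$ by \eqref{eq_A1} and bounded overlap. Since $t<s$, they tend to $0$ in $L^t$. Finally, $\sum_vF(v,r)^tV(v,r)\le\int f_r^t\dm$.
\end{proof}

\section{Proof of Theorem \ref{thm_2}}\label{sec_2}

Under $\text{V}(d_h)$, we have
\begin{equation}\label{eq_cp}
c_p(x,r)\asymp r^{-(p-1)\gamma_p},\qquad c_p(x,r)^{1-p'}\asymp r^{\gamma_p}.
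\end{equation}
We need an analogue of Lemma \ref{lem_A} in which $r^\gamma$ replaces $V(x,r)$ and the sum is taken near a set of dimension at most $\gamma$.

\begin{lemma}\label{lem_B}
Let $1\le t<s$, $\kappa>0$ and $\gamma\in\mathbb R$, and let $\mu$ be a finite Borel measure. Let $F:X\times(0,r_0]\to[0,+\infty)$ satisfy, for all $x\in X$ and $0<\eps\le r\le r_0$,
\begin{align}
F(x,r)^sr^\gamma&\lesssim\mu(B(x,Ar)),\label{eq_B1}\\
F(x,r)^tr^\gamma&\lesssim\Big(\frac\eps r\Big)^\kappa\sum_{w\in N_\eps\cap B(x,Ar)}F(w,\eps)^t\eps^\gamma.\label{eq_B2}
\end{align}
Let $W$ be a closed set, possibly empty, and for $r\le r_0$ let $N_r(W)\subseteq S_r\subseteq N_r$ with $\#S_r\lesssim r^{-\gamma}$. Suppose that every open set containing $W$ contains $S_r$ for all small $r$. Then $\sum_{v\in S_r}F(v,r)^tr^\gamma\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_2} using Lemma \ref{lem_B}]
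Let $\sigma\in\mathcal C$ be a geodesic segment. For $\pi=\delta_\sigma$, \eqref{eq_low} and \eqref{eq_cp} give $1\lesssim\eps^{\gamma_p}\#N_\eps(\sigma)\lesssim\eps^{\gamma_p-1}$. So $\gamma_p\le1$. Now let $p<q$.

(1) Assume $\gamma:=\gamma_q<1$. Take $\pi$ and $\nu$ from Proposition \ref{prop_dual} for the exponent $q$, and put $F=h=h_\pi$. Then \eqref{eq_B1} holds with $s=q'$ and $\mu=\nu$. By \eqref{eq_H1}, \eqref{eq_B2} holds with $t=1$ and $\kappa=1-\gamma$. Summing \eqref{eq_B1} gives
\begin{equation}\label{eq_sum}
\sum_{v\in N_r}h(v,r)^{q'}r^\gamma\lesssim1.
\end{equation}
Fix $\delta>0$, and let
$$S_r:=\{v\in N_r:h(v,r)\ge\delta\},\qquad W:=\{x\in X:h(x,R)\ge\delta\text{ for all }R>0\}.$$
By \eqref{eq_sum}, $\#S_r\lesssim\delta^{-q'}r^{-\gamma}$. Hitting probabilities increase with the ball. Hence $W$ is closed, $N_r(W)\subseteq S_r$, and every limit of points $v_n\in S_{r_n}$ with $r_n\downarrow0$ lies in $W$. As all $S_r$ lie in the compact set $\overline{B(o,3)}$, every open set containing $W$ contains $S_r$ for small $r$. So Lemma \ref{lem_B} applies.

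Since $h\le1$ and $p'>q'$,
$$\sum_{v\in N_r}h(v,r)^{p'}r^\gamma\le\sum_{v\in S_r}h(v,r)r^\gamma+\delta^{p'-q'}\sum_{v\in N_r}h(v,r)^{q'}r^\gamma.$$
The first term on the right tends to $0$ by Lemma \ref{lem_B}. The second is at most $C\delta^{p'-q'}$ by \eqref{eq_sum}, with $C$ independent of $\delta$. So the left side tends to $0$ as $r\downarrow0$. By \eqref{eq_low} and \eqref{eq_cp}, it is also $\gtrsim r^{\gamma_q-\gamma_p}$. Hence $\gamma_p<\gamma_q$.

(2) Assume $\gamma_q=1$, and suppose that $\gamma_p<1$. Let $u$ be a $q$-cutoff of $B(o,3)$, and put $F(x,r)=\omega_u(x,r)/r$ and $\kappa=(p-1)(1-\gamma_p)>0$. By \eqref{eq_cp},
$$\omega_u(x,r)^qc_q(x,r)\asymp F(x,r)^qr,\qquad\omega_u(x,r)^pc_p(x,r)\asymp F(x,r)^pr^{1+\kappa}.$$
So \eqref{eq_PI} and \eqref{eq_Pp} give \eqref{eq_B1} and \eqref{eq_B2} with $\gamma=1$, $s=q$, $t=p$ and $\mu=\Gamma^{(q)}(u)$. Let $W$ be a geodesic segment of length $8$ starting at $o$, and let $S_r=N_r(W)$, so that $r\,\#S_r\lesssim1$. By \eqref{eq_cross}, H\"older's inequality and Lemma \ref{lem_B},
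$$1\lesssim\sum_{v\in S_r}\omega_u(v,r)=\sum_{v\in S_r}F(v,r)\,r\lesssim\Big(\sum_{v\in S_r}F(v,r)^pr\Big)^{1/p}\longrightarrow0,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_B}]
If $W=\emptyset$, then $S_r=\emptyset$ for small $r$, so assume $W\ne\emptyset$. Fix $K\ge1$, put $\eps=r/K$, and let $T=N_\eps\cap\bigcup_{v\in S_r}B(v,Ar)$. By \eqref{eq_B2} and bounded overlap,
\begin{equation}\label{eq_T}
\sum_{v\in S_r}F(v,r)^tr^\gamma\lesssim K^{-\kappa}\sum_{w\in T}F(w,\eps)^t\eps^\gamma.
\end{equation}
For any $T'\subseteq T$, H\"older's inequality and \eqref{eq_B1} give
\begin{equation}\label{eq_Tp}
\sum_{w\in T'}F(w,\eps)^t\eps^\gamma\lesssim(\eps^\gamma\#T')^{1-t/s}\,\mu\Big(\bigcup_{w\in T'}B(w,A\eps)\Big)^{t/s}.
\end{equation}
Let $T_1$ consist of those $w\in T$ for which $B(w,A\eps)$ meets $W$, and let $T_2=T\setminus T_1$.

Each point of $T_1$ is within $(A+1)\eps$ of $N_\eps(W)\subseteq S_\eps$, so $\eps^\gamma\#T_1\lesssim1$. By \eqref{eq_Tp}, the sum over $T_1$ is bounded independently of $r$ and $K$.

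For $T_2$, we have $\eps^\gamma\#T_2\le C(K)$. Given $\eta>0$, the balls $B(w,A\eps)$, $w\in T_2$, lie in $\{0<d(\cdot,W)<\eta\}$ once $r$ is small. The $\mu$-measure of this set tends to $0$ with $\eta$, because $\mu$ is finite. By \eqref{eq_Tp}, the sum over $T_2$ tends to $0$ as $r\downarrow0$.

Thus the upper limit of the left side of \eqref{eq_T} is at most $CK^{-\kappa}$, with $C$ independent of $K$. Letting $K\to+\infty$ completes the proof.
\end{proof}

\section*{AI statement}

This paper was written by Claude, an AI model made by Anthropic. It has not been refereed.

\end{document}
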